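\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ms}{m^{\star}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\piR}{\pi_{\mathrm{res}}}
\newcommand{\piS}{\pi_{\mathrm{safe}}}

\title{Optimal Stable Regret and the Price of Adaptivity\\ in General Matching Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a matching bandit, $N$ players learn their values for $K\ge N$ arms, and exploration by one player displaces others. For arbitrary arm priorities, the best known bounds on player-optimal stable regret are $O(K\log T/\Delta^2)$ and $O(N^2\log T/\Delta^2+K\log T/\Delta)$, while the known lower bound is $\Omega(N\log T/\Delta^2+K\log T/\Delta)$. We close this gap. A polynomial-time policy attains the lower bound in every market and at every horizon. The rate persists when the priorities are also unknown, and the policy can be decentralized at an additive cost independent of $T$. We then ask whether $\Delta$, which is a minimum over a prefix of each ranking, can be replaced by the margin $\gamma\ge\Delta$ between stable arms and the next arms down. A second policy has regret $O(N^2\log T/\gamma^2+K\log T/\gamma)$, simultaneously against every stable matching with its own margin. When gains in some rounds may not offset losses in others, we prove that the factor $N^2$ is necessary for a bound that is uniform over instances. At any fixed instance, the coefficient of $\log T$ can still be reduced to $O(N/\gamma^2+K/\gamma)$.
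\end{abstract}

\section{INTRODUCTION}

A platform matches $N$ players to $K\ge N$ arms for $T$ rounds. Each arm ranks the players in its own way, and the players discover their values from noisy rewards. Each player's performance is measured against its partner in the player-optimal stable matching. A player loses reward for two reasons: it tries inferior arms, and it gives up its arm so that others can try it.

\citet{xu2026} determine exactly how these costs can be divided when all arms share one priority order and the players have distinct favorite arms. Their results are asymptotic, and they leave general priorities and finite horizons open. In that generality even the order of the optimal regret has been unknown (Table~\ref{tab:rates}). We ask: \emph{how much must a player pay for learning in an arbitrary market, and which preference gaps determine the price?}

The obstacle is that deferred acceptance is sequential. A player may hold up to $N$ arms in turn, and each of them may have to be sampled by $N$ rivals. Sampling on demand can therefore displace one player for order $N^2\log T/\Delta^2$ rounds. Sampling everything in advance costs order $K\log T/\Delta^2$. We avoid both costs by letting each player reserve two fallback arms, and by having everyone sample an arm \emph{before} anyone holds it. Only $3N$ arms per epoch need this treatment, and a player whose fallback is inadequate cannot have long left to wait.

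\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Source & Priorities & Type & Regret$/\log T$, up to constants\\
\midrule
\citet{sankararaman2021} & common & lower & $N/\Delta^2+K/\Delta$\\
\citet{wang2024} & common & upper & $N/\Delta^2+K/\Delta$\\
\citet{kong2023} & arbitrary & upper & $K/\Delta^2$\\
\citet{kong2024improved} & arbitrary & upper & $N^2/\Delta^2+K/\Delta$\\
\midrule
Theorem~\ref{thm:main} & arbitrary & upper & $N/\Delta^2+K/\Delta$\\
Theorem~\ref{thm:margin} & arbitrary & upper & $N^2/\gamma^2+K/\gamma$\\
Theorem~\ref{thm:lower} & arbitrary & lower, for shortfall & $N^2/\gamma^2$\\
Corollary~\ref{cor:asym} & arbitrary & upper, as $T\to\infty$ & $N/\gamma^2+K/\gamma$\\
\bottomrule
\end{tabular}
\caption{Bounds on player-optimal stable regret. The path gap $\Delta$, the margin $\gamma\ge\Delta$ and shortfall are defined in \S\ref{sec:model}. Some earlier upper bounds use a gap smaller than $\Delta$.}
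\label{tab:rates}
\end{table}

\paragraph{Contributions.}
\begin{enumerate}
\item \textbf{The optimal rate in general markets.} A polynomial-time policy gives every player regret $O(N\log T/\Delta^2+K\log T/\Delta)$, with no assumption on the priorities and no knowledge of $\Delta$ (Theorem~\ref{thm:main}). This matches the lower bound in $N$, $K$, $\Delta$ and $T$. The result extends to decentralized play and to unknown priorities (Corollary~\ref{cor:ext}).
\item \textbf{Regret governed by the margin alone.} A second policy is unaffected by near-ties above the stable arms. It competes with every stable matching at a rate set by that matching's margin (Theorem~\ref{thm:margin}). With a warm start, it matches the lower bound asymptotically with $\gamma$ in place of $\Delta$ (Corollary~\ref{cor:asym}).
\item \textbf{A quadratic price of adaptivity.} Any finite-horizon shortfall bound in terms of the margin must scale as $N^2\log T/\gamma^2$, even when $K=N$ (Theorem~\ref{thm:lower}). The optimal dependence on $N$ is thus linear for one gap and quadratic for the other, and no policy achieves both guarantees.
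\end{enumerate}

\section{RELATED WORK}

\paragraph{Learning in matching markets.}
The problem originates with \citet{das2005} and \citet{liu2020}; see \citet{li2025} for a survey. \citet{liu2020} show that deferred acceptance run on upper confidence bounds can have linear player-optimal regret. \citet{zhang2022} and \citet{kong2023} obtain $O(K\log T/\Delta^2)$ by exploring first. The closest work is that of \citet{kong2024improved}, who interleave exploration with deferred acceptance and obtain $O(N^2\log T/\Delta^2+K\log T/\Delta)$. The same $N^2$ appears in the recent extension by \citet{kunisetty2026}. Linear dependence on $N$ was known under a common priority order \citep{wang2024} and, with a platform, under the $\alpha$-condition \citep{kong2024improved}. Both assumptions force a unique stable matching.

We take from \citet{kong2024many} and \citet{kong2024improved} the rule that a player proposes only to an arm certified as its best remaining one. Our additions are the reservations and the calibration timetable. Sending statistics through the players' actions is a standard device \citep{boursier2019,kong2023}. One of our waiting-time bounds adapts the last-job argument for list scheduling \citep{graham1966}.

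\paragraph{Gaps and partial rankings.}
\citet{kong2024many} list the gaps used in this literature. Our $\gamma$ and $\Delta$ are their first and third. We know of no earlier bound on player-optimal regret in general markets that depends only on $\gamma$. For unknown priorities, \citet{pagare2024} obtain $O(K\log T/\Delta^2)$. \citet{basu2025} and \citet{liu2026} certify \emph{some} stable matching from partial rankings, which need not be the player-optimal one. \citet{athanasopoulos2026} study identification of the optimal stable matching under two-sided uncertainty.

Our second policy samples the least-known pair of a plausible solution, in the spirit of combinatorial pure exploration \citep{chen2014}. Its analysis uses the weak Maskin monotonicity of deferred acceptance \citep{kojima2010}.

\paragraph{Lower bounds and exploration externalities.}
\citet{sankararaman2021} prove the lower bound in Table~\ref{tab:rates} by the method of \citet{lai1985}. \citet{xu2026} refine it, for common priorities, into exact pairwise quotas, and show that the schedule serving the quotas decides who pays. Our quadratic lower bound builds on that observation: a second, nearly indistinguishable market forces the quotas to be served one at a time. That market contains an interrupter in the sense of \citet{kesten2010}, a player whose unsuccessful proposal harms many others.

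\section{MODEL}\label{sec:model}

There are players $i\in[N]$ and arms $a\in[K]$, with $K\ge\max(N,2)$. Arm $a$ has a known strict priority order $\succ_a$ on the players. The unknown means $\mu_{i,a}$ lie in $[0,1]$ and are distinct within each row. In round $t$ the platform chooses a matching $M_t$ and observes, for each matched pair, an independent $1$-sub-Gaussian reward with mean $\mu_{i,M_t(i)}$. The horizon $T\ge K$ is known. Our centralized policies match every player. Our lower bounds use unit-variance Gaussian rewards and also allow unmatched players, who earn $0$.

A matching $m$ of all players is \emph{stable} if there is no pair $(i,a)$ such that $\mu_{i,a}>\mu_{i,m(i)}$ and $a$ is unmatched or ranks $i$ above its partner. In \emph{deferred acceptance} (DA), a free player proposes to its best arm that has not rejected it, and an arm holds its highest-priority proposer so far. For any order of proposals, no player is ever rejected by one of its stable partners, and the outcome is the player-optimal stable matching $\ms$ \citep{gale1962,roth1990}.

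\paragraph{Regret.}
For a stable matching $m$, define the \emph{regret} and the \emph{shortfall}
\[
R_i(T;m)=\E\sum_{t\le T}\bigl(\mu_{i,m(i)}-\mu_{i,M_t(i)}\bigr),\qquad
R_i^+(T;m)=\E\sum_{t\le T}\bigl(\mu_{i,m(i)}-\mu_{i,M_t(i)}\bigr)_+ .
\]
Shortfall gives no credit for rounds spent above the benchmark, so $R_i\le R_i^+$. All our upper bounds are proved for shortfall.

\paragraph{Gaps.}
Let $\Delta_{i,a}(m)=\mu_{i,m(i)}-\mu_{i,a}$. The \emph{margin} of $m$ and the single-player complexity of $i$ are
\[
\gamma(m)=\min\{\Delta_{i,a}(m):\ \Delta_{i,a}(m)>0\},\qquad
H_i(m)=\sum_{a:\,\Delta_{i,a}(m)>0}\frac1{\Delta_{i,a}(m)}\le\frac K{\gamma(m)},
\]
where the minimum ranges over all pairs and $\min\emptyset=1$. We omit the argument $m$ when $m=\ms$. The \emph{path gap} also involves the comparisons that DA makes before it reaches $\ms$:
\[
\Delta=\min\{\mu_{i,a}-\mu_{i,b}:\ \mu_{i,a}\ge\mu_{i,\ms(i)},\ \mu_{i,b}<\mu_{i,a}\}\le\gamma .
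\]
A stable partner is always among a player's best $N$ arms. Hence $\Delta$ is at least the smallest gap among the best $N+1$ arms of each player, which is the gap used by \citet{kong2023}. Throughout, $C$ and $c$ are positive absolute constants.

\section{Information Requirements}\label{sec:lower}

\subsection{The Linear Externality}

We first restate the bound of \citet{sankararaman2021} in our setting; it also follows the quota argument of \citet{xu2026}. Call a family of policies, one for each horizon, \emph{uniformly good} if $R_i(T)\le o(T^\alpha)$ for every instance, every $i$ and every $\alpha>0$.

\begin{proposition}[Known lower bound]\label{prop:known}
For $K\ge N\ge2$ and $0<\delta\le1/8$, there is an instance with $\Delta=\gamma=\delta$ on which every uniformly good family satisfies
\[
\liminf_{T\to\infty}\frac{R_N(T)}{\log T}\ge\frac{N-1}{36\,\delta^2},\qquad
\liminf_{T\to\infty}\frac{R_1(T)}{\log T}\ge\frac{K-1}{18\,\delta}.
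\]
\end{proposition}

Appendix~\ref{app:lower} includes the short proof. Because $\Delta=\gamma$ on this instance, the proposition does not tell us which gap an upper bound should use.

\subsection{A Quadratic Price of Adaptivity}

\begin{theorem}[Margin bounds require $N^2$]\label{thm:lower}
For all $K\ge N\ge7$ there are priorities and a horizon $T_0$ with the following property. For every $T\ge T_0$ and every policy, some instance with $\gamma\ge T^{-1/4}$ satisfies
\[
\max_i R_i^+(T)\ \ge\ c\,\frac{N^2\log T}{\gamma^2}.
\]
\end{theorem}

\emph{Proof sketch} (Appendix~\ref{app:lower}). We build a market with margin $\eps=T^{-1/4}$ in which order $N^2$ pairs must each be sampled order $\log T/\eps^2$ times. Sampling these pairs in parallel would spread the cost evenly. However, raising a single mean by $2\eps$ makes DA end at a different matching, whose margin is constant. In that second market the policy can afford neither parallel sampling nor enough samples of the altered pair to tell the markets apart. So it samples the pairs essentially one at a time, and in the first market all those samples displace the same player.

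\section{Attainability}\label{sec:upper}

\subsection{Confidence Levels}

Let $\Lambda=\lceil\log(2NKT^2)\rceil\le C\log T$, $n_0=0$ and $n_k=32\Lambda4^k$ for $k\ge1$. A policy decides before each round which rewards it will \emph{record}. The \emph{level} of a pair is the largest $k$ such that the pair has at least $n_k$ recorded rewards.

Each pair has an interval $[L_{i,a},U_{i,a}]$, initially $[0,1]$. When the pair reaches level $k$, round the average of its recorded rewards to the nearest multiple $y$ of $2^{-k-2}$, and intersect the interval with $[y-2^{-k-1},y+2^{-k-1}]$. If the intersection is empty, keep only the old lower endpoint. Intervals thus only shrink, and have length at most $2^{-k}$ at level $k$. Let $\G$ be the event that every interval always contains its mean. Then $\Prob(\G)\ge1-1/T$ (Lemma~\ref{lem:conf}).

\subsection{The Reserve--Calibrate--Propose Policy}\label{sec:res}

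The policy $\piR$ runs in epochs $k=1,2,\dots$. In epoch $k$, a pair is \emph{full} if it has level $k$, and rewards of full pairs are not recorded. An arm is \emph{calibrated} if all $N$ of its pairs are full.

Each epoch runs DA from the beginning, keeping the recorded rewards. A player either holds an arm or is \emph{free}. It also owns two reservation \emph{slots}, numbered $0$ and $1$. An arm is \emph{held}, \emph{reserved} (in a slot) or \emph{open}. At the start of an epoch, all arms are open and all players are free.

Player $i$ orders the arms by decreasing $U_{i,a}$, breaking ties by arm number. An arm \emph{remains} for $i$ if it has not rejected $i$ in this epoch. Let $a_i$ and $b_i$ be the first two remaining arms in this order. If only one arm remains, $b_i$ is a dummy that counts as full and has $U_{i,b_i}=-\infty$.

\paragraph{Updates.}
Before each round, apply the following rules to free players $i$, in a fixed order, until none applies.
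\begin{enumerate}
\item[(U1)] \emph{Reserve.} If $i$ has an empty slot and its first open arm is full for $i$, put that arm in the slot.
\item[(U2)] \emph{Propose.} If $a_i$ is calibrated and $L_{i,a_i}>U_{i,b_i}$, then $i$ proposes to $a_i$. The arm leaves its slot if it is in one, and holds or rejects as in DA.
\item[(U3)] \emph{Refine.} If $a_i$ and $b_i$ are both full for $i$ and $L_{i,a_i}\le U_{i,b_i}$, start epoch $k+1$.
\end{enumerate}

\paragraph{Play.}
In round $t=2\tau+s$, with $s\in\{0,1\}$, assign arms in four steps.
\begin{enumerate}
\item[(S1)] \emph{Calibrate.} For each player $j$ with an arm $f$ in slot $s$, the player $j'\equiv j+\tau\pmod N$ plays $f$, unless $(j',f)$ is full.
\item[(S2)] \emph{Hold or fall back.} Among the unassigned players, each holder plays its held arm. Each free player with both slots filled plays the arm in its slot $1-s$.
\item[(S3)] \emph{Explore.} The other players choose in turn. Each takes its first open arm that is neither full for it nor already taken in this round, if there is one.
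\item[(S4)] Players still unassigned receive arbitrary unused arms.
\end{enumerate}
Rewards are recorded in (S1) and (S3) only. The result is a matching, because $j\mapsto j+\tau$ is a bijection modulo $N$ and the first three steps use disjoint sets of arms. An epoch has at most $3N$ reservations and $N^2$ proposals, and no rule applies immediately after (U3). Each round therefore takes polynomial time.

\begin{theorem}[Optimal rate]\label{thm:main}
In every market, for every $T\ge K$ and every player $i$, the policy $\piR$ satisfies
\[
R_i(T)\le R_i^+(T)\le C\Bigl(\frac N{\Delta^2}+H_i\Bigr)\log T
\le C\Bigl(\frac{N\log T}{\Delta^2}+\frac{K\log T}{\Delta}\Bigr).
\]
\end{theorem}

\paragraph{Proof roadmap.}
Fix an epoch with sample size $n=n_k$ and a player $i$. At most $3N$ arms leave the open state, so $i$ spends at most $3Nn$ rounds calibrating. Held arms are already calibrated, so nobody else takes them from their holders for sampling. A free player may wait for many more than $Nn$ rounds, but most of that waiting is harmless. If a fallback arm is worse than $\ms(i)$, then every arm to which $i$ can still propose has already left the open state, and those arms are calibrated in parallel. Exploration is delayed only while one particular arm is occupied. Altogether, at most $10Nn$ rounds per epoch cost $i$ more than it would pay for exploring alone. Appendix~\ref{app:res} gives the proof.

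\begin{corollary}[Decentralized play and unknown priorities]\label{cor:ext}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose there is no platform, as in \citet{liu2021} and \citet{kong2023}. Each player applies to one arm or abstains, and each arm accepts its highest-priority applicant. Players know $N$, $K$ and $T$, but not the priorities. They observe the accepted pairs and their own rewards. Then Theorem~\ref{thm:main} holds with the additional term $9NK\log_2(4/\Delta)$.
\item[(ii)] Suppose there is a platform, but each arm $a$ ranks the players by unknown distinct means $\kappa_{a,i}\in[0,1]$. Every match also yields a $1$-sub-Gaussian observation of $\kappa_{a,i}$. Let $\Delta'$ be the minimum of $\Delta$ and all $|\kappa_{a,i}-\kappa_{a,j}|$ such that $i\ne j$ both weakly prefer $a$ to their partners in $\ms$. Then Theorem~\ref{thm:main} holds with $\Delta'$ in place of $\Delta$.
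\end{enumerate}
\end{corollary}

\subsection{Safe Exploration and the Margin}\label{sec:safe}

The policy $\piR$ tries to resolve every comparison that DA makes, including near-ties among arms that a player will never get. The policy $\piS$ instead explores mainly through matchings that DA returns for plausible means. It records all rewards.

\paragraph{Short lists.}
For each player $i$, define
\begin{align*}
C_i&=\{a:\text{ at most $N$ arms $b\ne a$ have }U_{i,b}\ge L_{i,a}\},\\
Q_i&=\{a:\text{ at most $N$ arms $b$ have }L_{i,b}>U_{i,a}\}.
\end{align*}
These are the arms that are, respectively, certainly and possibly among its best $N+1$. Let $k_i$ be the lowest level of an arm in $Q_i$, and let $W_i$ be the set of arms in $Q_i$ at that level. Let $o_i=\max_{a\notin C_i}U_{i,a}$, with $o_i=-\infty$ if $C_i=[K]$.

\paragraph{Plausible outcomes.}
Let $B=\prod_{i,a}[L_{i,a},U_{i,a}]$. For $\lambda\in B$, consider the \emph{reduced market} in which player $i$ ranks the arms $a\in C_i$ by $\lambda_{i,a}$ and has an outside option $\bot$ of value $o_i$. The outside option accepts everyone, and ties are broken in a fixed order. Let $D(\lambda)$ be the DA outcome. Let $\lambda^{(\ell)}$ be $\lambda$ with every entry of level below $\ell$ lowered to its endpoint $L_{i,a}$.

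In each round, $\piS$ computes
\[
\ell^\star=\min\bigl\{\ell\ge0:\ D(\lambda^{(\ell)})\text{ contains a pair of level $\ell$ for some }\lambda\in B\bigr\},
\]
and sets $M=D(\lambda^{(\ell^\star)})$ for a $\lambda$ that attains the minimum. If the set is empty, then $\ell^\star=\infty$ and $M=D(L)$. This is a finite search over rankings.

\paragraph{Play.}
Call $i$ \emph{outside} if $M(i)=\bot$, and \emph{short} if in addition $|W_i|<N$.
\begin{itemize}
\item If some short player has $k_i\le\ell^\star$, the round is \emph{forced}. One such player plays an arm of $W_i$, and the others receive arbitrary arms.
\item Otherwise the round is \emph{regular}. Players who are not outside follow $M$. Each outside player with $|W_i|\ge N$ then takes an unused arm of $W_i$, and the short players receive arbitrary unused arms.
\end{itemize}

\begin{theorem}[Simultaneous margin bound]\label{thm:margin}
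In every market, for every $T\ge K$, every stable matching $m$ and every player $i$, the policy $\piS$ satisfies
\[
R_i^+(T;m)\le C\Bigl(\frac{N^2}{\gamma(m)^2}+H_i(m)\Bigr)\log T .
\]
\end{theorem}

The main step (Lemma~\ref{lem:safe}) is that once $2^{-\ell^\star}<\gamma(m)/2$, nobody whom $M$ assigns to an arm does worse than under $m$. The policy can then keep exploring at finer scales with no further loss against $m$. Theorem~\ref{thm:lower} and Proposition~\ref{prop:known} show that both terms of the bound are needed.

The hard instances of Theorem~\ref{thm:lower} depend on $T$. At a fixed instance, a short preliminary estimate of the margin removes the extra factor of $N$.

\begin{corollary}[Asymptotic margin bound]\label{cor:asym}
There is a family of policies such that, at every instance and for every player,
\[
\limsup_{T\to\infty}\frac{R_i^+(T)}{\log T}\le C\Bigl(\frac N{\gamma^2}+H_i\Bigr)\le C\Bigl(\frac N{\gamma^2}+\frac K\gamma\Bigr).
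\]
\end{corollary}

\begin{remark}[The two finite-horizon guarantees are incompatible]
A policy obeying Theorem~\ref{thm:margin} satisfies assumption \eqref{eq:assume} of Appendix~\ref{app:lower} for large $T$. It therefore has shortfall at least $cN^2\log T/\eps^2$ on an instance with $\Delta=\gamma=\eps=T^{-1/4}$. For large $N$, and then large $T$, this exceeds the bound of Theorem~\ref{thm:main}.
\end{remark}

\section{CONCLUSION}

In order of magnitude, arbitrary priorities are no harder to learn under than a common priority order: the optimal stable regret is $\Theta(N\log T/\Delta^2+K\log T/\Delta)$. Near-ties above the stable arms can be ignored altogether. Doing so leaves the asymptotic rate unchanged, but multiplies the optimal finite-horizon externality in shortfall by $N$.

\paragraph{Limitations.}
Theorem~\ref{thm:lower} concerns shortfall. For signed regret, the best finite-horizon dependence on $N$ in a margin bound lies between $N$ and $N^2$, and we do not determine it. The policies of Theorem~\ref{thm:margin} and Corollary~\ref{cor:asym} use exhaustive search, and we do not know polynomial-time versions. All policies know the horizon, and the decentralized one must observe the accepted pairs. The constants are large, and we report no experiments.

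\begin{thebibliography}{99}\small
\bibitem[Athanasopoulos et~al.(2026)]{athanasopoulos2026}
A.~Athanasopoulos, A.-M. George, and C.~Dimitrakakis. Probably correct optimal stable matching under two-sided uncertainty. In \emph{UAI}, 2026. arXiv:2607.04824.
\bibitem[Basu(2025)]{basu2025}
S.~Basu. Competing bandits in matching markets via super stability. In \emph{ICML}, 2025. arXiv:2506.15926.
\bibitem[Boursier and Perchet(2019)]{boursier2019}
E.~Boursier and V.~Perchet. SIC-MMAB: Synchronisation involves communication in multiplayer multi-armed bandits. In \emph{NeurIPS}, 2019.
\bibitem[Chen et~al.(2014)]{chen2014}
S.~Chen, T.~Lin, I.~King, M.~R. Lyu, and W.~Chen. Combinatorial pure exploration of multi-armed bandits. In \emph{NIPS}, 2014.
\bibitem[Das and Kamenica(2005)]{das2005}
S.~Das and E.~Kamenica. Two-sided bandits and the dating market. In \emph{IJCAI}, 2005.
\bibitem[Gale and Shapley(1962)]{gale1962}
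D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69(1):9--15, 1962.
\bibitem[Garivier et~al.(2019)]{garivier2019}
A.~Garivier, P.~M\'enard, and G.~Stoltz. Explore first, exploit next: The true shape of regret in bandit problems. \emph{Mathematics of Operations Research}, 44(2):377--399, 2019.
\bibitem[Graham(1966)]{graham1966}
R.~L. Graham. Bounds for certain multiprocessing anomalies. \emph{Bell System Technical Journal}, 45(9):1563--1581, 1966.
\bibitem[Kesten(2010)]{kesten2010}
O.~Kesten. School choice with consent. \emph{Quarterly Journal of Economics}, 125(3):1297--1348, 2010.
\bibitem[Kojima and Manea(2010)]{kojima2010}
F.~Kojima and M.~Manea. Axioms for deferred acceptance. \emph{Econometrica}, 78(2):633--653, 2010.
\bibitem[Kong and Li(2023)]{kong2023}
F.~Kong and S.~Li. Player-optimal stable regret for bandit learning in matching markets. In \emph{SODA}, 2023.
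\bibitem[Kong and Li(2024)]{kong2024many}
F.~Kong and S.~Li. Improved bandits in many-to-one matching markets with incentive compatibility. In \emph{AAAI}, 2024. arXiv:2401.01528.
\bibitem[Kong et~al.(2024)]{kong2024improved}
F.~Kong, Z.~Wang, and S.~Li. Improved analysis for bandit learning in matching markets. In \emph{NeurIPS}, 2024.
\bibitem[Kunisetty and Ghosh(2026)]{kunisetty2026}
A.~Kunisetty and A.~Ghosh. Matching markets meet cumulative prospect theory: Towards optimal and adversarially robust learning. arXiv:2606.19883, 2026.
\bibitem[Lai and Robbins(1985)]{lai1985}
T.~L. Lai and H.~Robbins. Asymptotically efficient adaptive allocation rules. \emph{Advances in Applied Mathematics}, 6(1):4--22, 1985.
\bibitem[Li et~al.(2025)]{li2025}
S.~Li, Z.~Wang, and F.~Kong. A survey on bandit learning in matching markets. In \emph{IJCAI}, 2025.
\bibitem[Liu et~al.(2020)]{liu2020}
L.~T. Liu, H.~Mania, and M.~I. Jordan. Competing bandits in matching markets. In \emph{AISTATS}, 2020.
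\bibitem[Liu et~al.(2021)]{liu2021}
L.~T. Liu, F.~Ruan, H.~Mania, and M.~I. Jordan. Bandit learning in decentralized matching markets. \emph{Journal of Machine Learning Research}, 22(211):1--34, 2021.
\bibitem[Liu et~al.(2026)]{liu2026}
L.~W. Liu, Z.~Wang, J.~Etesami, and S.~Li. Islands of stability: Tractable lattice structures for no-regret learning of super-stable matchings. arXiv:2611.37236, 2026.
\bibitem[Pagare and Ghosh(2024)]{pagare2024}
T.~Pagare and A.~Ghosh. Explore-then-commit algorithms for decentralized two-sided matching markets. In \emph{ISIT}, 2024.
\bibitem[Roth and Sotomayor(1990)]{roth1990}
A.~E. Roth and M.~Sotomayor. \emph{Two-Sided Matching}. Cambridge University Press, 1990.
\bibitem[Sankararaman et~al.(2021)]{sankararaman2021}
A.~Sankararaman, S.~Basu, and K.~A. Sankararaman. Dominate or delete: Decentralized competing bandits in serial dictatorship. In \emph{AISTATS}, 2021.
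\bibitem[Wang and Li(2024)]{wang2024}
Z.~Wang and S.~Li. Optimal analysis for bandit learning in matching markets with serial dictatorship. \emph{Theoretical Computer Science}, 1010:114703, 2024.
\bibitem[Xu et~al.(2026)]{xu2026}
L.~Xu, G.~Ma, P.~Weng, and Z.~Xia. Exact regret frontiers and externality scheduling in centralized serial-dictatorship bandits. arXiv:2609.19963, 2026.
\bibitem[Zhang et~al.(2022)]{zhang2022}
Y.~Zhang, S.~Wang, and Z.~Fang. Matching in multi-arm bandit with collision. In \emph{NeurIPS}, 2022.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

\subsection{Change of measure}

Write $N_e$ for the number of rounds in which the pair $e$ is played. Suppose two Gaussian instances differ only at $e$, by at most $\delta$. The Kullback--Leibler divergence between the laws $\Prob,\Prob'$ of the interaction is then at most $\E[N_e]\delta^2/2$. By data processing, it is at least $\Prob(E)\log(1/\Prob'(E))-\log2$ for every event $E$ \citep{garivier2019}.

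\begin{lemma}\label{lem:com}
In this situation, for every $n>0$ and every event $E\subseteq\{N_e<n\}$,
\[
\Prob(E)\log\frac1{\Prob'(E)}\le\frac{n\delta^2}2+\log2 .
\]
\end{lemma}
\begin{proof}
Stop the interaction just before the policy would play $e$ for the $\lceil n\rceil$-th time. The stopped interaction plays $e$ fewer than $n$ times and determines whether $E$ occurs. Apply the two facts above to it.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:known}}

All arms use the order $1\succ\dots\succ N$. For $j<N$, let $\mu_{j,j}=1/2$, and let the other entries of row $j$ be distinct points of $[1/2-2\delta,1/2-\delta]$ with maximum $1/2-\delta$. Let $\mu_{N,N}=1$, with the rest of row $N$ distinct in $[0,1/2]$. Then $\ms(j)=j$ for all $j$, and $\Delta=\gamma=\delta$.

Take a pair $e=(j,a)$ with either $j<N$ and $a=N$, or $j=1$ and $a\ne1$. Raise its mean to $1/2+\delta$, a change of at most $3\delta$. In the new instance, $a$ is both the favorite and the stable arm of $j$, and $j$ loses at least $\delta$ in each round off $a$. With $n=\log T/(9\delta^2)$, uniform goodness and Markov's inequality give $\Prob'(N_e<n)\le T^{-1+o(1)}$. Lemma~\ref{lem:com} gives $\Prob(N_e<n)\le1/2+o(1)$, so $\E N_e\ge(1-o(1))\log T/(18\delta^2)$. Finally, $R_N\ge\frac12\sum_{j<N}\E N_{(j,N)}$ and $R_1\ge\delta\sum_{a\ne1}\E N_{(1,a)}$. \qed

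\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The market.}
Let $q=\lfloor(N-3)/2\rfloor$, so $q\ge2$ and $q\ge N/4$. Let $\eps=T^{-1/4}$, with $T$ large enough that $q\eps\le1/8$. The players are $x_1,\dots,x_q$, $y_1,\dots,y_q$, $p$, $g$ and $z$. The named arms are $e_1,\dots,e_q$, $d_1,\dots,d_q$, $r$, $h$ and $w$. Subscripts are cyclic modulo $q$. The base instance $\mu$ has these means:
\[
\begin{array}{c|l}
x_j & e_j:\tfrac34;\qquad d_1,\dots,d_q:\text{ distinct in }[\tfrac34-2\eps,\tfrac34-\eps];\qquad e_{j+1}:\tfrac12\\[2pt]
y_l & d_l:1;\qquad r:\tfrac34;\qquad d_{l+1}:\tfrac12\\[2pt]
p & r:1;\qquad h:\tfrac12\\[2pt]
g & e_j:1-j\eps\ \ (1\le j\le q);\qquad h:\tfrac12;\qquad r:\tfrac14\\[2pt]
z & w:\tfrac34;\qquad e_1:\tfrac34-\eps
\end{array}
\]
If $N$ is even, one extra player has mean $1$ on an unnamed arm. All other means are distinct numbers in $[0,1/8]$. The priorities are as follows, with unlisted players last:
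\[
\begin{array}{ll}
e_1:\ x_q\succ z\succ x_1\succ g, & e_j\ (j\ne1):\ x_{j-1}\succ x_j\succ g,\\[2pt]
d_l:\ y_{l-1}\succ x_1\succ\dots\succ x_q\succ y_l,\qquad & r:\ g\succ y_1\succ\dots\succ y_q\succ p,\qquad h:\ p\succ g.
\end{array}
\]
We use three kinds of instances.
\begin{itemize}
\item Under $\mu$, every player except $g$ gets its favorite arm, and $g$ gets $h$. Here $\Delta=\gamma=\eps$.
\item The instance $\mu^{jl}$ raises the mean of $(x_j,d_l)$ to $3/4+\eps$. DA now gives $d_l$ to $x_j$, $r$ to $y_l$, $h$ to $p$ and $e_j$ to $g$. The others keep their arms, and $\gamma=\eps$.
\item The instance $\mu^\circ$ raises the mean of $(z,e_1)$ to $3/4+\eps$. Run DA until everyone except $z$ holds its arm from $\mu$. Then $z$ displaces $x_1$, which displaces some $y_l$. That player takes $r$, so $p$ takes $h$, and $g$ takes $r$. From then on $r$ rejects every $y$-player. So $y_l$ moves to $d_{l+1}$, $y_{l+1}$ moves to $d_{l+2}$, and so on, until $y_{l-1}$ takes $d_l$ from $x_1$. Every $d$-arm now rejects the $x$-players. So $x_1$ moves to $e_2$, and so on, until $x_q$ takes $e_1$ and $z$ goes to $w$. The outcome is
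\[
x_j\mapsto e_{j+1},\qquad y_l\mapsto d_{l+1},\qquad p\mapsto h,\qquad g\mapsto r,\qquad z\mapsto w,
\]
and $\gamma\ge1/8$.
\end{itemize}
Write $\Prob$, $\Prob^{jl}$ and $\Prob^\circ$ for the laws of the interaction. We may assume that, for every player,
\begin{equation}\label{eq:assume}
R_i^+(T)\le T^{1/3}\ \text{ under }\mu^\circ,\qquad R_i^+(T)\le T^{2/3}\ \text{ under $\mu$ and every }\mu^{jl},
\end{equation}
since otherwise the conclusion already holds for large $T$. Put $n=\log T/(135\eps^2)$. All limits below are as $T\to\infty$, uniformly over policies satisfying \eqref{eq:assume}.

\paragraph{Step 1: $\mu$ and $\mu^\circ$ are not distinguished.}
The $2q+2$ players $x_j,y_l,p,g$ have means above $1/8$ only on the $2q+2$ arms $e_j,d_l,r,h$. Whenever $z$ plays $e_1$, one of these players is off those arms and loses at least $1/8$ under $\mu^\circ$. Hence $\E^\circ N_{(z,e_1)}\le8NT^{1/3}$, and the divergence from $\Prob^\circ$ to $\Prob$ is at most $16NT^{1/3}\eps^2\to0$. By Pinsker's inequality, the total variation distance tends to $0$.

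\paragraph{Step 2: the $y$-players are rarely displaced.}
Let $Y$ count the pairs $(t,l)$ such that $y_l$ is not on an arm of $\{d_1,\dots,d_q,r\}$ in round $t$. Each such pair costs $y_l$ at least $3/8$ under $\mu^\circ$, so $\E^\circ Y\le3NT^{1/3}=o(n)$. Markov's inequality and Step 1 give $\Prob(Y>q^2n/4)\to0$.

\paragraph{Step 3: the pairs $(x_j,d_l)$ are sampled.}
Let $G$ count the rounds in which $g$ plays an $e$-arm. In such a round, one of the $2q+1$ players $x_j,y_l,p$ is off the $2q+1$ arms $e_j,d_l,r$, and loses at least $1/4$ under $\mu$. Hence $\E G\le4NT^{2/3}$ and $\Prob(G>T/2)\to0$. Under $\mu^{jl}$, player $g$ loses at least $3/8$ in every round off the $e$-arms, so $\Prob^{jl}(G\le T/2)\le6T^{-1/3}$. Lemma~\ref{lem:com}, with $\delta=3\eps$, gives
\[
\Prob\bigl(N_{(x_j,d_l)}<n,\ G\le T/2\bigr)\le\frac{\frac1{30}\log T+\log2}{\frac13\log T-\log6}\longrightarrow\frac1{10}.
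\]
Thus $\Prob(N_{(x_j,d_l)}<n)\le1/8$ for large $T$. Let $Z=\sum_{j,l}N_{(x_j,d_l)}$. Markov's inequality, applied to the number of pairs with fewer than $n$ plays, gives $\Prob(Z\ge q^2n/2)\ge3/4$.

\paragraph{Step 4: player $p$ pays.}
The set $\{d_1,\dots,d_q,r\}$ has as many arms as the group $\{y_1,\dots,y_q,p\}$ has players. In each round, therefore, at least as many members of the group are off these arms as there are $x$-players on them. Summing over rounds, $p$ is off $r$ at least $Z-Y$ times. By Steps 2 and 3, $Z-Y\ge q^2n/4$ with $\Prob$-probability at least $1/2$ for large $T$. Each round off $r$ costs $p$ at least $1/2$. So under $\mu$,
\[
R_p^+(T)\ge\frac{q^2n}{16}\ge\frac{N^2\log T}{34560\,\gamma^2}. \tag*{\qed}
\]

\section{Proofs for Section~\ref{sec:res}}\label{app:res}

\subsection{Tools}

\begin{lemma}[Confidence]\label{lem:conf}
For every policy, $\Prob(\G)\ge1-1/T$.
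\end{lemma}
\begin{proof}
We may take the recorded rewards of each pair from an i.i.d.\ sequence drawn in advance. The average of the first $n_k$ terms errs by more than $2^{-k-2}$ with probability at most $2\exp(-n_k4^{-k}/32)=2e^{-\Lambda}\le1/(NKT^2)$. Rounding adds an error of at most $2^{-k-3}$. Take a union bound over the $NK$ pairs and at most $T$ levels.
\end{proof}

The complement of $\G$ contributes at most $1$ to any expected shortfall. It therefore suffices to prove pathwise bounds on $\G$.

\begin{lemma}[Own exploration]\label{lem:own}
Fix a stable matching $m$, a player $i$ and $\beta>0$. Consider the rounds in which $i$ records a reward from an arm $a$ whose current level $\ell$ satisfies $\Delta_{i,a}(m)\le\beta2^{-\ell}$. The total shortfall of $i$ in these rounds is at most $128\beta^2\Lambda H_i(m)$.
\end{lemma}
\begin{proof}
Let $\Delta_{i,a}(m)>0$. Before each such round, the pair has fewer than $n_{\ell+1}=128\Lambda4^\ell\le128\beta^2\Lambda/\Delta_{i,a}(m)^2$ recorded rewards, and the round adds one. Multiply by $\Delta_{i,a}(m)$ and sum over $a$.
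\end{proof}

\subsection{Structure of an epoch}

Work on $\G$. Fix an epoch $k$, and write $\eps=2^{-k}$, $n=n_k$ and $\mu_i^\star=\mu_{i,\ms(i)}$. All rounds below belong to this epoch, and the state in a round is the state after its updates.

Within the epoch, the indices $U_{i,a}$ never increase, and the index of a full pair is constant. An arm that stops being open never reopens. Only held arms reject, so open and reserved arms remain for every player. Since neither (U2) nor (U3) applies when a round is played,
\begin{equation}\label{eq:P}
\text{no free player $i$ has $a_i$ calibrated and $b_i$ full for $i$.}
\end{equation}

\begin{lemma}[Proposals and refinement]\label{lem:da}
Player $i$ proposes only to arms of mean at least $\mu_i^\star$, and $\ms(i)$ always remains for $i$. If (U3) ends the epoch, then $\Delta\le2\eps$.
\end{lemma}
\begin{proof}
In (U2), $L_{i,a_i}$ exceeds the index of every other remaining arm, so $a_i$ is truly the best remaining arm. The proposals thus form a partial run of DA with the true preferences, which gives the first claim.

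Suppose (U3) applies to $i$, and let $a$ be its truly best remaining arm. Then $\mu_{i,a}\ge\mu_i^\star$, and
\[
\mu_{i,a_i}\ge L_{i,a_i}\ge U_{i,a_i}-\eps\ge\mu_{i,a}-\eps,\qquad
\mu_{i,b_i}\ge U_{i,b_i}-\eps\ge L_{i,a_i}-\eps\ge\mu_{i,a}-2\eps .
\]
One of $a_i,b_i$ differs from $a$, so it is worse than $a$ by a positive amount at most $2\eps$.
\end{proof}

\begin{lemma}[Calibration]\label{lem:cal}
At most $3N$ arms stop being open during the epoch. An arm that is not open in round $t$ is calibrated in every round $t'\ge t+2Nn$.
\end{lemma}
\begin{proof}
At any time, at most $N$ arms are held and at most $2N$ are reserved, and none of them reopens. Held arms are calibrated by (U2). A reserved arm stays in its slot at least until it is calibrated. Meanwhile, (S1) offers it to every player once in any $2N$ consecutive rounds.
\end{proof}

\subsection{Waiting and exploring}

Fix a player $i$. Call a round \emph{poor} if $i$ is free, both of its slots are filled, and at least one of the two reserved arms has mean below $\mu_i^\star$.

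\begin{lemma}[Fallback rounds]\label{lem:poor}
The epoch has at most $4Nn$ poor rounds.
\end{lemma}
\begin{proof}
Let $t$ be a poor round, with reserved arms $f,f'$ and $\mu_{i,f}<\mu_i^\star$. Each of $f,f'$ preceded all other open arms in the order of $i$ when it was reserved, and its index has been constant since. So every arm open in round $t$ follows both $f$ and $f'$ for the rest of the epoch. By Lemma~\ref{lem:cal}, in any round $t'\ge t+2Nn$, every arm that equals or precedes $f$ or $f'$ is calibrated.

Suppose $i$ is free in such a round $t'$. By Lemma~\ref{lem:da}, $i$ never proposes to $f$, so $f$ remains. If $a_i\ne f$, then both $a_i$ and $b_i$ equal or precede $f$, contradicting \eqref{eq:P}. Hence $a_i=f$. If $f'$ also remained, then $b_i$ would equal or precede $f'$, again contradicting \eqref{eq:P}. We conclude that
\begin{enumerate}
\item[(a)] $i$ was rejected, by $f'$, between rounds $t$ and $t'$; and
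\item[(b)] $i$ is not rejected after round $t'$. Indeed, $f$ stays its first remaining arm, so $i$ stays free and makes no further proposal.
\end{enumerate}
Now let $t$ be the first poor round, and let $t'$ be the first poor round with $t'\ge t+2Nn$, if there is one. Suppose there were a poor round $t''\ge t'+2Nn$. Then (a), applied to $(t',t'')$, would contradict (b), applied to $(t,t')$. So all poor rounds lie in two windows of length $2Nn$.
\end{proof}

\begin{lemma}[Exploration rounds]\label{lem:explore}
In all but at most $3Nn$ of the rounds in which $i$ reaches step (S3), it records a reward from an arm $a$ whose level $\ell$ satisfies $\Delta_{i,a}\le\frac32 2^{-\ell}$.
\end{lemma}
\begin{proof}
Let $P(t)=\{a:U_{i,a}\ge\mu_i^\star-\eps\text{ in round }t\}$, a set that only shrinks. Let $t_1$ be the first round in which $P(t)$ contains no open arm, with $t_1=\infty$ if there is none.

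\emph{Rounds $t\ge t_1$.} If $t\ge t_1+2Nn$, then all of $P(t)$ is calibrated by Lemma~\ref{lem:cal}. Suppose $i$ is free in such a round. Since $\ms(i)$ remains, $U_{i,a_i}\ge\mu_i^\star$. Thus $a_i$ is calibrated and $L_{i,a_i}\ge\mu_i^\star-\eps$. Since (U2) does not apply, $U_{i,b_i}\ge L_{i,a_i}$. So $b_i\in P(t)$ is calibrated, contradicting \eqref{eq:P}. Hence $i$ reaches (S3) at most $2Nn$ times from $t_1$ on.

\emph{Rounds $t<t_1$.} If $i$ reaches (S3), it is free and has an empty slot. Its first open arm lies in $P(t)$, and is not full for $i$ because (U1) does not apply. Let $f$ be this arm in the \emph{last} such round. In all earlier rounds of the epoch, $f$ is also open, not full for $i$, and in $P(t)$.

The other players take $f$ in (S3) at most $(N-1)n$ times, because each such play is recorded. In every other round under consideration, $i$ takes $f$ or an arm preceding $f$. That arm $a$ lies in $P(t)$ and has level $\ell\le k-1$. Therefore
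\[
\mu_{i,a}\ge U_{i,a}-2^{-\ell}\ge\mu_i^\star-2^{-k}-2^{-\ell}\ge\mu_i^\star-\tfrac32 2^{-\ell}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Classify the rounds of epoch $k$ by what player $i$ does.
\begin{itemize}
\item It plays in (S1) at most $3Nn_k$ times, by Lemma~\ref{lem:cal}.
\item Playing its held arm causes no shortfall, by Lemma~\ref{lem:da}.
\item Playing a reserved arm in (S2) causes shortfall in at most $4Nn_k$ rounds, by Lemma~\ref{lem:poor}.
\item In all other rounds it reaches (S3). By Lemma~\ref{lem:explore}, all but $3Nn_k$ of them are covered by Lemma~\ref{lem:own} with $\beta=3/2$.
\end{itemize}
Lemma~\ref{lem:own} is applied once for all epochs, since recorded rewards are kept. By Lemma~\ref{lem:da}, the last epoch $\bar k$ satisfies $2^{\bar k}\le4/\Delta$. Hence $\sum_{k\le\bar k}n_k\le\frac43\cdot32\Lambda\cdot16/\Delta^2\le683\Lambda/\Delta^2$. Every round costs at most $1$, so
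\[
R_i^+(T)\le6830\,\frac{N\Lambda}{\Delta^2}+288\,\Lambda H_i+1. \tag*{\qed}
\]

\subsection{Proof of Corollary~\ref{cor:ext}}

(i) In the first $N$ rounds, all players without a label apply to arm $1$, and the accepted player takes the next label. Every player then keeps a copy of the state of $\piR$: the counts, intervals, slots, holders and rejections. This state determines the next matching, so the players can carry it out without collisions. Two kinds of extra rounds keep the copies equal. Their rewards are discarded, and they do not advance the timetable of (S1).

First, everyone knows when a pair reaches a new level $k$. Its new endpoints are multiples of $2^{-k-2}$ in a known interval of length at most $2^{-k+1}$, which leaves at most $81$ possibilities. The player concerned announces them in seven rounds, by applying to arm $1$ or abstaining, while the others abstain. Second, when (U2) calls for a proposal to a held arm, the proposer and the holder both apply to it for one round, and everyone sees who is accepted.

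On $\G$ there are at most $NK\bar k$ announcements and $N^2\bar k$ proposals. The extra rounds number at most $N+(7NK+N^2)\bar k\le9NK\log_2(4/\Delta)$. The pathwise bound of Theorem~\ref{thm:main} applies to the other rounds.

(ii) Maintain intervals for $\kappa_{a,i}$ from the same recorded rounds, and include their correctness in $\G$, which now has probability at least $1-2/T$. Suppose (U2) calls for $i$ to propose to an arm $a$ held by $j$. If the intervals for $\kappa_{a,i}$ and $\kappa_{a,j}$ are disjoint, they decide the comparison correctly. Otherwise, start the next epoch.

In the second case, $a$ is calibrated, so $|\kappa_{a,i}-\kappa_{a,j}|\le2\eps$. Both players weakly prefer $a$ to their partners in $\ms$, so $\Delta'\le2\eps$. Thus Lemma~\ref{lem:da} holds with $\Delta'$. Property \eqref{eq:P} and the rest of the proof are unchanged. \qed

\section{Proofs for Section~\ref{sec:safe}}\label{app:safe}

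Work on $\G$ and fix a stable matching $m$. Intervals shrink, so each $C_i$ grows, each $Q_i$ shrinks, and $k_i$ never decreases. While $k_i$ is constant, $W_i$ shrinks. An arm of $C_i$ has at most $N$ better arms, so $|C_i|\le N+1$.

\subsection{Safety of the selected matching}

\begin{lemma}[Safety]\label{lem:safe}
Let $\eta=2^{-\ell^\star}$, with $2^{-\infty}=0$, and suppose $\eta<\gamma(m)/2$. If $M(i)\ne\bot$, then $\mu_{i,M(i)}\ge\mu_{i,m(i)}$. If $M(i)=\bot$, then $o_i\ge\mu_{i,m(i)}-\eta$.
\end{lemma}
\begin{proof}
For $\lambda\in B$, let $v_i(\lambda)$ be the value of $D(\lambda)(i)$ in the reduced market: $\lambda_{i,a}$ for an arm $a$, and $o_i$ for $\bot$. Let $\lambda$ be the point selected by the policy; if $\ell^\star=\infty$, take $\lambda=L$ and put $\xi^{(\infty)}=L$ for all $\xi\in B$. Define $\xi$ to equal $\lambda$ on pairs of level at least $\ell^\star$, and to equal $\mu$ on the other pairs. Then $\xi\in B$, every entry of $\xi$ is within $\eta$ of the true mean, and $M=D(\xi^{(\ell^\star)})$.

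\emph{Step 1: $v_i(\xi)\ge\mu_{i,m(i)}-\eta$ for all $i$.} We claim that in DA for $\xi$, no player $i$ is rejected by $m(i)$. Consider the first such rejection, by $b=m(i)$ in favor of some $j\succ_b i$. Player $j$ has not been rejected by $m(j)$. If $m(j)\in C_j$, then $\xi_{j,b}\ge\xi_{j,m(j)}\ge\mu_{j,m(j)}-\eta$. Otherwise, $\xi_{j,b}\ge o_j\ge U_{j,m(j)}\ge\mu_{j,m(j)}$. In both cases,
\[
\mu_{j,b}\ge\mu_{j,m(j)}-2\eta>\mu_{j,m(j)}-\gamma(m).
\]
Since $b\ne m(j)$, the definition of the margin gives $\mu_{j,b}>\mu_{j,m(j)}$. So $(j,b)$ blocks $m$, a contradiction. Consequently $v_i(\xi)\ge\xi_{i,m(i)}$ if $m(i)\in C_i$, and $v_i(\xi)\ge o_i\ge\mu_{i,m(i)}$ otherwise.

\emph{Step 2: $v_i(\xi^{(\ell+1)})\ge v_i(\xi^{(\ell)})$ for all $i$ and all $\ell<\ell^\star$.} By the minimality of $\ell^\star$, the matching $D(\xi^{(\ell)})$ contains no pair of level $\ell$. Passing from $\xi^{(\ell)}$ to $\xi^{(\ell+1)}$ therefore lowers only pairs that this matching does not use. It stays stable in the reduced market, with the same values. The new DA outcome is player-optimal, and hence at least as good for every player.

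\emph{Step 3.} We have $\xi^{(0)}=\xi$, and $\xi^{(\ell)}=L$ for all large $\ell$. Steps 1 and 2 thus give $v_i(\xi^{(\ell^\star)})\ge\mu_{i,m(i)}-\eta$. This is the claim when $M(i)=\bot$. If $M(i)=a$ is an arm, then
\[
\mu_{i,a}\ge\xi_{i,a}-\eta\ge\xi^{(\ell^\star)}_{i,a}-\eta\ge\mu_{i,m(i)}-2\eta>\mu_{i,m(i)}-\gamma(m).
\]
The definition of the margin then gives $\mu_{i,a}\ge\mu_{i,m(i)}$.
\end{proof}

\subsection{The outside option}

If $K\le N+1$, then $C_i=[K]$ and nobody is outside. Otherwise, let $\nu_i$ be the $(N+1)$-th largest mean in row $i$. Every arm that $i$ prefers to $m(i)$ is matched under $m$ to another player. So $m(i)$ is among its best $N$ arms, and
\begin{equation}\label{eq:nu}
\nu_i\le\mu_{i,m(i)}-\gamma(m).
\end{equation}

\begin{lemma}\label{lem:outside}
Let $\eps_i=2^{-k_i}$. Then $\mu_{i,a}\ge\nu_i-2\eps_i$ for all $a\in Q_i$, and $o_i\le\nu_i+2\eps_i$.
\end{lemma}
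\begin{proof}
We drop the subscript $i$. Intervals of arms in $Q$ have length at most $\eps$. The best $N+1$ arms lie in $Q$, so their lower endpoints are at least $\nu-\eps$. If $a\in Q$, then one of them has lower endpoint at most $U_a$. Hence $\mu_a\ge U_a-\eps\ge\nu-2\eps$.

Next, every arm $b$ with $\mu_b\le\nu$ has $U_b\le\nu+\eps$. This is clear if $b\in Q$. If $b\notin Q$, then $N+1$ arms have lower endpoints above $U_b$. One of them has mean at most $\nu$, so $U_b<\nu$.

It remains to bound $U_a$ for $a\notin C$ with $\mu_a>\nu$. Such an arm lies in $Q$. There are $N+1$ other arms with upper endpoints at least $L_a$, and one of them has mean at most $\nu$. So $L_a\le\nu+\eps$ and $U_a\le\nu+2\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:margin}}

Let $\bar\ell$ be the least integer with $2^{-\bar\ell}<\gamma(m)/4$. Then $n_{\bar\ell}\le2048\Lambda/\gamma(m)^2$. Suppose that $\ell^\star\ge\bar\ell$ and that $i$ is outside. Lemmas~\ref{lem:safe} and~\ref{lem:outside} give
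\begin{equation}\label{eq:out}
\mu_{i,m(i)}-\eta\le o_i\le\nu_i+2\eps_i .
\end{equation}
With \eqref{eq:nu}, this yields $\eps_i\ge(\gamma(m)-\eta)/2>3\gamma(m)/8$. Hence
\begin{equation}\label{eq:ki}
k_i<\bar\ell\le\ell^\star\quad\text{for every outside player, whenever }\ell^\star\ge\bar\ell .
\end{equation}

\emph{Forced rounds.} The selected player has $k_i<\bar\ell$. This follows from $k_i\le\ell^\star$ if $\ell^\star<\bar\ell$, and from \eqref{eq:ki} otherwise. Fix $i$ and a value $k$ of $k_i$. The forced rounds for this player and value all sample a single set of fewer than $N$ pairs, each with fewer than $n_{k+1}$ recorded rewards. So there are at most $N^2\sum_{k<\bar\ell}n_{k+1}\le\frac43N^2n_{\bar\ell}$ forced rounds.

\emph{Regular rounds with $\ell^\star<\bar\ell$.} Each samples a pair $(i,a)$ with $a\in C_i$ and fewer than $n_{\bar\ell}$ recorded rewards. The sets $C_i$ grow and have size at most $N+1$. So there are at most $N(N+1)n_{\bar\ell}$ such rounds.

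\emph{Regular rounds with $\ell^\star\ge\bar\ell$.} By \eqref{eq:ki}, no player is short. Players who are not outside have no shortfall, by Lemma~\ref{lem:safe}. An outside player plays an arm $a\in W_i$, of level $k_i$. By \eqref{eq:out} and Lemma~\ref{lem:outside}, $\Delta_{i,a}(m)\le4\eps_i+\eta\le5\cdot2^{-k_i}$. Lemma~\ref{lem:own} applies with $\beta=5$.

Adding the three contributions,
\[
R_i^+(T;m)\le8192\,\frac{N^2\Lambda}{\gamma(m)^2}+3200\,\Lambda H_i(m)+1 .
\]
The pathwise part of this argument is valid for any initial recorded counts. \qed

\subsection{Proof of Corollary~\ref{cor:asym}}

For $x>0$, let $k(x)$ be the least $k\ge1$ with $2^{-k}\le x/8$. The policy has three phases.
\begin{enumerate}
\item Sample every pair $\lceil\sqrt\Lambda\rceil$ times by cyclic shifts, without recording. From the averages, compute the DA outcome $\hat m$, its gaps $\hat\Delta_{i,a}$, and its margin $\hat\gamma$ capped at $1$.
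\item Skip this phase if $\hat\gamma<1/\Lambda$. Otherwise, rotate the players through the $N$ arms of $\hat m$ until those $N^2$ pairs have level $k(\hat\gamma)$. Then consider each player $i$ and each arm $a$ unused by $\hat m$ with $\hat\Delta_{i,a}>0$. Play $\hat m$ with $i$ moved to $a$, until $(i,a)$ has level $k(\hat\Delta_{i,a})$.
\item Run $\piS$ from the recorded rewards of Phase 2.
\end{enumerate}

Fix the instance. Phase 1 lasts $o(\log T)$ rounds, and Phase 2 lasts $O(NK\Lambda^3)$ rounds on every path. Let $\delta$ be a quarter of the smallest difference between two entries in one row. Let $\mathcal A$ be the event that all Phase 1 averages err by at most $\delta$, so that $\Prob(\mathcal A^c)\le2NK\exp(-\delta^2\sqrt\Lambda/2)$. On $\G$, the shortfall in Phase 3 is $O(\Lambda)$ by the proof of Theorem~\ref{thm:margin}. Hence $\G\cap\mathcal A^c$ contributes $o(1)$ to the expected shortfall.

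On $\G\cap\mathcal A$ we have $\hat m=\ms$, and the estimates of $\gamma$ and of each positive $\Delta_{i,a}$ are correct within a factor of two. For large $T$, Phase 2 is executed. Its rotation lasts at most $CN\Lambda/\gamma^2$ rounds. In its second part, only the moved player leaves its stable arm, so player $i$ loses at most $C\Lambda H_i$.

It remains to show that Phase 3 has no shortfall. Call an arm \emph{good} for $i$ if $\mu_{i,a}\ge\mu_i^\star$. By stability, every good arm is used by $\ms$. After Phase 2, each good arm $a$ and each other arm $b$ satisfy
\[
L_{i,a}\ge\mu_i^\star-\gamma/4>\mu_i^\star-\tfrac34\Delta_{i,b}\ge U_{i,b},
\]
and these inequalities persist. There are at most $N$ good arms, so they all lie in $C_i$. In every reduced market, $i$ ranks them above all other arms and above $\bot$.

Suppose some player $i$ is rejected by $\ms(i)$ in such a market, and take the first such rejection, in favor of $j$. Then $j$ ranks $\ms(i)$ above $\ms(j)$, so $\ms(i)$ is good for $j$. The pair $(j,\ms(i))$ would block $\ms$, which is impossible. Every player therefore receives a good arm under $M$. Nobody is outside, every round is regular, and there is no shortfall. Since $\Lambda/\log T\to2$, the corollary follows. \qed

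\end{document}
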